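\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\td}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Rigidity of quasi-Einstein two-spheres below $m=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The axi-symmetric $m$-quasi-Einstein structures on a two-sphere are known explicitly, and the symmetry is known to be automatic unless $0<m<2$. We remove the symmetry assumption for all $m\geq 2/5$ when the cosmological constant is non-negative. When it is negative we remove it for $m\geq 1$, provided that the length of the vector field has no positive local minimum. We also prove, for every $m\in(0,2)$ and every cosmological constant, that all solutions $C^1$-close to a non-trivial axi-symmetric one are axi-symmetric.
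\end{abstract}
\maketitle

\section{Introduction}
An $m$-quasi-Einstein structure on a manifold $M$ consists of a Riemannian metric $g$ and a vector field $X$ with
\begin{equation}\label{QEE}
\mathrm{Ric}(g)=\frac1m X^\flat\otimes X^\flat-\frac12\mathcal L_Xg+\lambda g,
\end{equation}
where $m\neq0$ and $\lambda$ are constants. It is \emph{trivial} if $X\equiv0$. The value $m=2$ describes extremal black hole horizons.

The only closed, connected, orientable surface carrying a non-trivial solution is $S^2$ \cite[Corollary 1]{KL}. Colling, Dunajski, Kunduri and Lucietti \cite[Theorem 1.1]{CDKL} found all non-gradient solutions on $S^2$ with an isometric $U(1)$ action. For $m>0$ they are
\begin{equation}\label{family}
\begin{gathered}
g=\frac{\td x^2}{B}+B\,\td\phi^2,\qquad X^\flat=-\frac{m}{1+x^2}(x\,\td x-B\,\td\phi),\\
B=\frac{c\,F(x)}{(1+x^2)^{m/2}}-\frac{\lambda(1+x^2)}{m+1},\qquad
F(x)={}_2F_1\Big(-\frac12,-\frac m2,\frac12,-x^2\Big).
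\end{gathered}
\end{equation}
Here $c>0$ is any constant for which $B(0)>0$ and $B$ has a first positive zero $x_+$ which is simple, $|x|\leq x_+$, and $\phi$ has period $4\pi/|B'(x_+)|$.

The $U(1)$ action exists automatically if $m=2$, by Dunajski and Lucietti \cite{DL}, and if $m>2$ or $m<0$, by Colling and Dunajski \cite{CD}. Both proofs integrate a quadratic expression in the derivatives of a candidate Killing vector. For $0<m<2$ this expression is indefinite, and that interval was left open. We prove the following.

\begin{theorem}\label{main}
Let $(g,X)$ be a non-trivial solution to \eqref{QEE} on a closed, connected, orientable surface. Assume that either
\begin{itemize}
\item $\lambda\geq0$ and $m\geq 2/5$, or
\item $\lambda<0$, $m\geq1$, and $|X|$ has no positive local minimum.
\end{itemize}
Then $g$ admits an isometric $U(1)$ action, and $(g,X)$ is one of the structures \eqref{family} on $S^2$.
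\end{theorem}

In particular, for $\lambda=0$ and each $m\geq2/5$ there is exactly one non-trivial closed orientable quasi-Einstein surface, up to isometry and scale. Near the family \eqref{family} no restriction on the parameters is needed.

\begin{theorem}\label{local}
Let $0<m<2$, and let $(g_0,X_0)$ be one of the structures \eqref{family}, with any constant $\lambda_0$. Every solution to \eqref{QEE} with the same $m$, with $(g,X)$ sufficiently $C^1$-close to $(g_0,X_0)$, and with $\lambda$ sufficiently close to $\lambda_0$, is again of the form \eqref{family}.
\end{theorem}

One would like Theorem \ref{main} for all $m>0$ and all $\lambda$, with no further hypothesis. We do not prove this, and we do not claim that the thresholds $2/5$ and $1$ are sharp. Remark \ref{limits} explains where the argument stops.

The proof uses $t=|X|^2/m^2$ and a complex function $H$ built from the divergence and the curl of $X$. In \S\ref{general} we show that $H$ avoids a half-line, and that along level curves of $t$ it has non-negative winding numbers. Functions which are subharmonic in $H$ therefore obey an integral inequality (Proposition \ref{integral}). In \S\ref{model} we pick the member of \eqref{family} with the same area and the same $\lambda$ as the given solution. In \S\ref{monotone} we use it to construct a function for which the inequality forces the two solutions to have the same $H$. Theorem \ref{local} is proved in \S\ref{sectionlocal}.

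Several ingredients come from earlier work. The one-form $X^\flat/|X|^2$ was used by Jezierski and Kami\'nski \cite{JK} for $m=2$, and in \cite{BGKW} for general $m>0$. Counting the zeros of $X$, or of a complex curvature scalar, by means of $\pb$-equations appears in \cite{CST,DKLS,KL}. Our comparison with a whole family of symmetric solutions is in the spirit of Hopf's index argument, as extended in \cite{GM}. For $m=2$, deformations of \eqref{family} were studied through the linearised equations in \cite{JK,CST,BGKW}.

\section{General properties of quasi-Einstein two-spheres}\label{general}
By the results quoted above we may assume from now on that $M=S^2$, $0<m<2$ and $X\not\equiv0$. The pair $(g,X)$ is real analytic \cite[Lemma 2.3]{CDKL}. Moreover $\td X^\flat\not\equiv0$, since gradient solutions on closed surfaces are trivial \cite[Theorem 1.2]{CSW}. We write $A$ for the area of $M$.

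\subsection{A first order system}
Let $\omega=-X^\flat/m$ and let $\epsilon$ be its $(1,0)$-part. Define real functions $t,a,q$ by
\[
t=|\omega|^2,\qquad \operatorname{div}\omega=a+t,\qquad \td\omega=q\,\vol,
\]
and set
\[
H=a+iq,\qquad N=(m+1)t+\lambda,\qquad S=(m+2)a+2N .
\]
The trace of \eqref{QEE} reads $2\kappa=2\lambda+m(a+2t)$, where $\kappa$ is the Gauss curvature. Integrating it gives
\begin{equation}\label{GB}
8\pi=2\lambda A+m\int_M t\,\vol,\qquad\text{so}\qquad \lambda A<4\pi .
\end{equation}
The next lemma is a complex form of the prolongation in \cite[\S2.2]{CDKL} and of \cite[Lemmas 3.1, 3.2]{BGKW}.

\begin{lemma}\label{system}
We have
\begin{equation}\label{sys}
\p t=H\epsilon,\qquad \pb H=-(H+S)\bar\epsilon .
\end{equation}
Where $t>0$, the form $\theta=2\epsilon/t$ satisfies $\td\theta=i\,\vol$, and $\Delta\log t=-S$.
\end{lemma}
\begin{proof}
Write $g=E|\td\zeta|^2$, $\epsilon=P\,\td\zeta$ and $V=\bar P/E$. Then
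\[
t=4PV,\qquad H+t=4E^{-1}\p_\zeta\bar P=4(\p_\zeta V+V\p_\zeta\log E),
\]
and the trace-free part of \eqref{QEE} is
\begin{equation}\label{Veq}
\p_{\bar\zeta}V=-\bar PV .
\end{equation}
Differentiating $t=4\bar P\bar V$ gives $\p_\zeta t=(H+t)P-tP=HP$. Since $\p_\zeta\p_{\bar\zeta}\log E=-\kappa E/2$, equation \eqref{Veq} also gives $\p_{\bar\zeta}(H+t)=-2(H+t+\kappa)\bar P$. Substituting for $\kappa$ and $\p_{\bar\zeta}t$ yields the second equation in \eqref{sys}. Next, $\theta=\td\zeta/(2V)$, so $\td\theta=\bar\epsilon\wedge\theta=i\,\vol$. The last claim follows by applying $\td$ to $H\theta=\td\log t+i\star\td\log t$.
\end{proof}

\subsection{The zeros of $X$}
For a regular value $l>0$ of $t$, orient $\Gamma_l=\{t=l\}$ as the boundary of $\{t\leq l\}$, and let $\td\nu$ be the positive measure $\star\td\log t$ on it. Along $\Gamma_l$ we have $H\neq0$ and $\theta=i\,\td\nu/H$. By Stokes' theorem,
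\begin{equation}\label{area}
\oint_{\Gamma_l}\frac{\td\nu}{H}=-\mathrm{Area}\{t>l\}.
\end{equation}

By \eqref{Veq}, $V$ is locally a holomorphic function times a smooth nowhere vanishing one. By the Poincar\'e--Hopf theorem, $X$ thus has either two simple zeros or one double zero. At a simple zero $H=4\p_\zeta V\neq0$. At a double zero $H$ has a zero of index one. Near a zero of order $j$ the function $\log t-2j\log|\zeta|$ is smooth. Hence, as $l\to0$, the measure $\td\nu$ concentrates at the zeros, with mass $4\pi j$ at a zero of order $j$. If there are two simple zeros $p_\pm$, then \eqref{area} gives
\begin{equation}\label{poles}
\frac1{H(p_+)}+\frac1{H(p_-)}=-\frac{A}{4\pi}.
\end{equation}

\subsection{Comparison with symmetric solutions}
If $H$ is a function $h(t)$ of $t$ alone, then \eqref{sys} becomes
\begin{equation}\label{ode}
\bar h\,\dot h=-h-(m+2)\re h-2N,
\end{equation}
where a dot denotes $\td/\td t$. Now let $h$ be any $C^1$ solution to \eqref{ode} on an interval. On the corresponding part of $M$, the difference $\Omega=H-h(t)$ satisfies
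\[
\pb\Omega=-\big(\Omega+(m+2)\re\Omega+\dot h\,\bar\Omega\big)\bar\epsilon .
\]
The similarity principle \cite{Vekua} says that a function with $|\pb\Omega|\leq \mathrm{const}\,|\Omega|$ is locally a holomorphic function times a continuous nowhere vanishing one. Therefore:
\begin{equation}\label{index}
\parbox{0.82\textwidth}{\emph{each zero of $H-h(t)$ is either isolated and of positive index, or has a neighbourhood on which $H-h(t)$ vanishes identically.}}
\end{equation}
Note also that
\begin{equation}\label{modh}
\frac{\td}{\td t}|h|^2=-2(m+3)\re h-4N .
\end{equation}
So a solution to \eqref{ode} can be continued for as long as it does not tend to zero.

\begin{prop}\label{slit}
If $\lambda\geq0$, or if $|X|$ has no positive local minimum, then $H+N$ takes no value in $(-\infty,0]$.
\end{prop}
\begin{proof}
At a critical point of $t$ with $t>0$ we have $H=0$ and $\Delta\log t=-2N$. So the first hypothesis implies the second, which we now assume. Recall that if a continuous complex function on $M$ has only isolated zeros, then their indices add up to zero.

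\emph{Step 1: $H+N$ has no zeros.} The function $h=-N$ solves \eqref{ode}. By \eqref{index}, $H+N$ vanishes nowhere or everywhere. In the latter case $\td N=-(m+1)N\omega$, and $N=0$ at a maximum of $t$. Then $N\equiv0$ and $t$ is constant, which is impossible.

\emph{Step 2: the zeros of $H$ in $\{N\leq0\}$ are isolated and have non-negative index.} This is clear at a double zero of $X$. At any other such zero, $t>0$ and $N<0$, so $\Delta t>0$. By the splitting lemma $t=\mathrm{const}+\xi_1^2+f(\xi_2)$ in suitable coordinates, with $f$ analytic. The point is not a local minimum, so it is an isolated zero of $\nabla t$ of index $0$ or $-1$. By \eqref{sys}, $H$ has the opposite index.

\emph{Step 3: there is no point $p$ at which $H$ is real, non-zero and less than $-N$.} Otherwise let $h$ be the real solution to \eqref{ode} with $h(t(p))=H(p)$. It stays below $-N$ while it is non-zero, so it can tend to zero only where $N\leq0$. If this happens where $N=0$, continue it by $h=-N$. If it happens at a value $t_1$ where $N<0$, then $t_1$ is the lower endpoint by \eqref{modh}, and we put $h=0$ for $t\leq t_1$. Now $H-h(t)$ is continuous on $M$.

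Since $q$ does not vanish on an open set, the zeros of $H-h(t)$ at which $h\neq0$ are isolated and have positive index. In particular the zero $p$ persists if the initial value of $h$ is perturbed. Each $t_1$ arises from at most two real solutions, because \eqref{ode} is a regular equation for $t$ as a function of $h$ near $(t_1,0)$. After a perturbation we may therefore assume that none of the finitely many zeros from Step 2 lies on $\{t=t_1\}$. Then all zeros of $H-h(t)$ are isolated with non-negative index, and at least one index is positive. This is a contradiction.

\emph{Step 4: $H\neq0$ where $N<0$.} By \eqref{sys},
\[
\pb(H+N)=-\big(2(a+N)+i(m+2)q\big)\bar\epsilon,
\]
that is, $(\td+2\omega)(a+N)=-\star(\td q+(m+2)q\,\omega)$. Applying $\td+2\omega\wedge$ turns the left side into $2(a+N)q\,\vol$. So $q$ satisfies a homogeneous linear elliptic equation, and by the strong maximum principle it has no isolated zeros. A zero of $H$ with $N<0$ is isolated by Step 2. It would therefore be a limit of points excluded in Step 3.
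\end{proof}

\subsection{An integral inequality}
Regard $t$ and $H$ as independent variables on
\[
\mathcal D=\{(t,H):\ t\geq0,\ H+N\notin(-\infty,0]\}.
\]
For a real function $G$ of these variables set
\[
\T G=|H|^2G_t-2\re\big((H+S)H\,G_H\big)-SG .
\]
If $\varphi(t,H)$ is holomorphic in $H$, then
\begin{equation}\label{Thol}
\T\re(\varphi/H)=\re\big(\varphi+\bar H\varphi_t-(H+S)\varphi_H\big),
\end{equation}
which is regular at $H=0$. Taking $\varphi=i$ gives $\T(q/|H|^2)=0$. Hence, for $q\neq0$,
\begin{equation}\label{Tflow}
\T\big(|q|\,|H|^{-2}\Phi\big)=|q|\,D\Phi,
\end{equation}
where $D$ is the total $t$-derivative along solutions to \eqref{ode}.

In the next proposition the functions $\varphi$, $G_1$ and their first $H$-derivatives are assumed to be locally Lipschitz on $\mathcal D$. We also assume that $\varphi$ and $G_1$ are $C^1$ away from finitely many values of $t$.

\begin{prop}\label{integral}
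Suppose that $(t,H)$ maps $M$ into $\mathcal D$. Let $G=\re(\varphi/H)+G_1$, where $\varphi$ is holomorphic in $H$, and $G_1$ is subharmonic in $H$ and vanishes near $\{q=0\}\cap\mathcal D$. Then for every regular value $l>0$ of $t$,
\[
\oint_{\Gamma_l}G\,\td\nu+\int_{\{t>l\}}\T G\;\vol\leq0 .
\]
\end{prop}
\begin{proof}
The form $\im(\varphi\theta)$ restricts to $\re(\varphi/H)\,\td\nu$ on $\Gamma_l$. By Lemma \ref{system} its differential is \eqref{Thol} times $\vol$. So the first part of $G$ gives an equality. For the second part, Lemma \ref{system} gives
\[
\td(G_1\star\td\log t)=\T G_1\,\vol+\td\log t\wedge2\im(\p_HG_1\,\td H).
\]
By Stokes' theorem and the coarea formula, it is enough to show that the integral of $2\im(\p_HG_1\,\td H)$ over each regular level $\Gamma_{l'}$ is non-negative. By Green's formula this integral equals $\int n\,\Delta_HG_1(l',\cdot)$, where $n(z)$ is the winding number of $H(\Gamma_{l'})$ about $z$. Here we used that $n$ vanishes on the excluded half-line. So we need $n\geq0$.

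Fix $z\neq0$ outside $H(\Gamma_{l'})$, and solve \eqref{ode} for $t\leq l'$ with $h(l')=z$. If $h$ tends to zero at some $t_1\geq0$, then $N\leq0$ there by \eqref{modh}, and we put $h=0$ on $[0,t_1]$. Since $H\neq0$ where $N\leq0$, statement \eqref{index} applies to every zero of $H-h(t)$ in $\{t\leq l'\}$. The non-isolated zeros form an open and closed subset of $M$ which misses $\Gamma_{l'}$, so there are none. Thus $n(z)$ is a sum of positive indices, and $n(z)\geq0$.
\end{proof}

\section{The axi-symmetric model}\label{model}
\subsection{The hypergeometric profile}
The function $F$ has the representation
\begin{equation}\label{Fint}
F(x)=1-x\int_0^x\frac{(1+\xi^2)^{m/2}-1}{\xi^2}\,\td\xi
\end{equation}
and a single positive zero \cite[\S4.1]{CDKL}. Equivalently,
\[
F=(1+x^2)^{m/2}-mxI,\qquad I(x)=\int_0^x(1+\xi^2)^{m/2-1}\td\xi,\qquad F'=-mI .
\]
It follows that $T=(1+x^2)^{-1-m/2}F$ satisfies
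\begin{equation}\label{Tode}
(1+x^2)T''+(m+4)xT'+2(m+1)T=0 .
\end{equation}
Put $Q=-T'/(m+1)$, and let $x_*\in(0,\infty]$ be the first positive zero of $Q$. On $(0,x_*)$ define
\begin{equation}\label{Rdef}
R=\frac{(1+x^2)Q}{2x}=\frac{m(1+x^2)I/x+(m+2)F}{2(m+1)(1+x^2)^{1+m/2}},\qquad
\delta=R-T,\qquad \rho=\frac{\delta}{xQ}.
\end{equation}
Then $R(0)=T(0)=1$, and $x_*$ lies beyond the positive zero of $F$. From \eqref{Tode} we get
\begin{equation}\label{Rode}
R'=-\Big(1+\frac m2+\rho\Big)Q,\qquad (x\delta)'=\frac m2xQ,\qquad x^2(R+\delta)=\frac{1-T}{m+1}.
\end{equation}
The last identity holds because both sides vanish at $0$ and have derivative $Q$. In particular $\delta>0$ and $\rho>0$.

\begin{lemma}\label{profile}
On $(0,x_*)$ the following hold.
\begin{enumerate}
\item $(T/R)'<0$.
\item If $x\leq1$, then $\delta\leq\frac m2x^2R$.
\item If $x\geq1$, then $x^2(R+\delta)\geq\frac13$.
\end{enumerate}
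\end{lemma}
\begin{proof}
(1) The function $f=\delta/R$ is positive, tends to $0$ at $x=0$, and satisfies
\[
xf'=f^2-f+\frac{x^2}{1+x^2}\big(m+(m+2)f\big).
\]
So $f''>0$ at each critical point. A critical point would be preceded by a local maximum, so there is none.

(2) We have $I\leq x$, and hence $F\geq1-\frac m2x^2>0$. Inserting both bounds in \eqref{Rdef} gives $R/T\leq(1-\frac m2x^2)^{-1}$.

(3) Since $I(1)\geq2^{m/2-1}$, we have $T\leq T(1)\leq(2-m)/4$. By \eqref{Rode}, $x^2(R+\delta)\geq\frac{m+2}{4(m+1)}\geq\frac13$.
\end{proof}

\subsection{Matching the area}
\begin{lemma}\label{match}
Suppose that $\lambda\geq0$ and $m\geq2/5$, or that $m\geq1$. Then there is $x_+\in(0,x_*)$ with $x_+\leq\sqrt8$ and
\begin{equation}\label{xplus}
\frac{T(x_+)}{R(x_+)}=\frac{\lambda A}{4\pi}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi=\arctan\sqrt8\in(1.23,1.24)$ and $I_m=I(\sqrt8)=\int_0^\psi\sec^m\xi\,\td\xi$.

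If $\lambda\geq0$, then by \eqref{GB} it suffices to show that $F(\sqrt8)=3^m-m\sqrt8\,I_m$ is negative. By \eqref{Fint}, $F$ decreases with $m$, so we may take $m=2/5$. From $\log\sec\xi\geq\xi^2/2+\xi^4/12$ we obtain
\[
I_m\geq\psi+m\Big(\frac{\psi^3}6+\frac{\psi^5}{60}\Big)>1.372 .
\]
Hence $m\sqrt8\,I_m>1.552>3^{2/5}$.

If $m\geq1$, it suffices to show that $x_*<\sqrt8$, since then $T/R\to-\infty$ as $x\to x_*$. By \eqref{Rdef}, $Q(\sqrt8)<0$ is equivalent to
\[
3^{-m}I_m>\frac{\sqrt8\,(m+2)}{m(8m+7)} .
\]
The integral $I_m$ is log-convex in $m$, with $I_0=\psi$ and $I_1=\log(3+\sqrt8)>1.76$. So for $m\geq1$ the left side exceeds $\frac{1.76}{3}\big(\frac{1.4}{3}\big)^{m-1}$. This bound is log-affine and exceeds the right side at $m=1$ and at $m=2$. As the right side is log-convex, the inequality holds on $[1,2]$.
\end{proof}

Multiplying $g$ by a constant, with $X^\flat$ fixed, preserves \eqref{QEE} and $\lambda A$. So whenever \eqref{xplus} has a solution we may normalise so that
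\begin{equation}\label{norm}
\lambda=T(x_+),\qquad A=4\pi/R(x_+).
\end{equation}
Let $\tau=(1-\lambda)/(m+1)$ be the value of $t$ at which $N=1$. For $0\leq t\leq\tau$ define $x=x(t)\in[0,x_+]$ by $T(x)=N$, and put $k=(1+x^2)^{-1/2}$. Then $R,\delta,\rho,k$ become functions of $t$. By \eqref{Rode},
\begin{equation}\label{dots}
\dot x=-\frac1Q,\qquad \dot R=1+\frac m2+\rho,\qquad \frac{\dot k}{k}=\frac1{2R},\qquad \tau-t=x^2(R+\delta).
\end{equation}

\section{A monotone quantity}\label{monotone}
We shall apply Proposition \ref{integral} to a sum $G_0+G_1$. The harmonic part $G_0$ has $\T G_0\geq0$ except in a region near the excluded half-line. The subharmonic part $G_1$ corrects the sign there.

\subsection{The harmonic part}
For $t\leq\tau$ put $C=\sqrt R/k$. For $t\geq\tau$ put
\[
R=N,\qquad C=\frac{1+m\sqrt N}{m+1}.
\]
Both $R$ and $C$ are continuous at $\tau$. For $t>\tau$ we set $\delta=0$ and $\rho=m/2$, so that $\delta=R-N$ and $\rho=\dot R-1-m/2$ in both ranges. Since $R\geq N$, the principal root $s=\sqrt{H+R}$ is holomorphic in $H$ on $\mathcal D$. Define
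\[
G_0=\re\frac{\varphi}{H},\qquad \varphi=Cs-R-\frac H2 .
\]
Write $\sigma=s/\sqrt R=\sigma_1+i\sigma_2$ and $w=|\sigma|^2$, so that $\sigma_1>0$ and
\[
a=R(2\sigma_1^2-w-1),\qquad q=2R\sigma_1\sigma_2 .
\]

\begin{lemma}\label{polelemma}
If $(t,H)$ maps $M$ into $\mathcal D$ and \eqref{norm} holds, then $\oint_{\Gamma_l}G_0\,\td\nu\to0$ as $l\to0$.
\end{lemma}
\begin{proof}
For $t<\tau$,
\[
G_0=\frac{1-k}{2k}\re\Big(1+\frac{2R}{H}\Big)-\frac1{2k}\re\frac{\sigma-1}{\sigma+1}.
\]
By \eqref{area}, the integral of $1+2R/H$ tends to $8\pi-2R(x_+)A=0$. At a double zero of $X$ we have $\sigma=1$, so the second term vanishes there. At two simple zeros, \eqref{poles} and \eqref{norm} give $\sigma(p_+)\sigma(p_-)=1$, so its two values cancel.
\end{proof}

We now compute $\T G_0$. The expression in brackets in \eqref{Thol} has real part $\rho a+\delta$ when applied to $R+H/2$. Applied to $s$, it equals
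\[
\frac{2(\rho a+\delta)-(\rho+m/2)H}{2s}.
\]
Also $\re(H/s)=(|s|^2-R)\re(1/s)$ and $\re(\bar Hs)=|s|^2\re(H/s)$. Therefore
\begin{equation}\label{TG0}
\T G_0=(\rho a+\delta)\Big(C\re\frac1s-1\Big)+(|s|^2-R)\Big(\dot C|s|^2-\frac{2\rho+m}{4}C\Big)\re\frac1s .
\end{equation}

For $t<\tau$ introduce
\[
\eta=\frac{\sigma_1}{k},\qquad y=\frac\eta w=C\re\frac1s,\qquad b=1-2k^2(1-\eta^2).
\]
Then $\rho a+\delta=\rho R(b-w)$, and $\dot C=(2\rho+m)C/(4R)$ by \eqref{dots}. So \eqref{TG0} becomes
\begin{equation}\label{below}
\T G_0=R\Big(\frac m4y(w-1)^2+\rho\,\E\Big),\qquad \E=\frac y2(w-1)^2+(y-1)(b-w).
\end{equation}
For $t>\tau$ we have $\dot C=m/(2\sqrt N)$ and $C\leq\sqrt N$, so
\begin{equation}\label{above}
\T G_0=\frac{mN}2\Big(\sigma_1(w-1)+w+1-2\sigma_1^2-\frac{2C}{\sqrt N}\frac{\sigma_1\sigma_2^2}{w}\Big)\geq\frac{mN}2\,\E_*(w,\sigma_1),
\end{equation}
where
\[
\E_*(w,\eta)=(1+\eta)w+\frac{2\eta^3}{w}-(2\eta^2+3\eta-1).
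\]

\begin{lemma}\label{core}
If $t>\tau$, then $\T G_0\geq0$. If $t<\tau$ and $x\leq1$, then $\T G_0\geq\frac m8Ry(w-1)^2$.
\end{lemma}
\begin{proof}
We have $\E_*\geq0$ for all $w,\eta>0$. This is clear if $2\eta^2+3\eta\leq1$. Otherwise it follows from the AM--GM inequality and
\[
8\eta^3(1+\eta)-(2\eta^2+3\eta-1)^2=(\eta-1)^2(4\eta^2+4\eta-1).
\]
This proves the first claim. Similarly, if $k^2\leq1/2$, then $b\geq0$ and
\begin{equation}\label{amgm}
\E=\Big(1+\frac\eta2\Big)w+\frac{\eta(1+2b)}{2w}-(2\eta+b)\geq\sqrt{\eta(2+\eta)(1+2b)}-(2\eta+b),
\end{equation}
while
\begin{equation}\label{disc}
\eta(2+\eta)(1+2b)-(2\eta+b)^2=(1-\eta)^2\big(4k^2(1-k^2)(1+\eta)^2-1\big).
\end{equation}
Hence $\E\geq0$ when $k^2=1/2$.

For fixed $(w,\eta)$, the function $\E+(k^2-\frac12)y(w-1)^2$ is affine in $k^2$ and equals $\E_*$ at $k^2=1$. It is therefore non-negative for $\frac12\leq k^2\leq1$, that is, for $x\leq1$. Finally, Lemma \ref{profile}(2) gives
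\[
\rho\Big(k^2-\frac12\Big)=\frac{\delta(1-x^2)}{4Rx^2}\leq\frac m8 ,
\]
and the second claim follows from \eqref{below}.
\end{proof}

\subsection{The subharmonic part}
In this subsection $m\geq2/5$ and $x_+\leq\sqrt8$. For $q\neq0$ put
\[
\chi=\frac aq,\qquad J=-a-\chi^2(a+N).
\]
Along \eqref{ode} we have $Da=-(a^2-q^2+Sa)/|H|^2$ and $D\chi=1/q$, whence $DJ=-1$. In terms of $\sigma$,
\begin{equation}\label{Jsigma}
J=RJ_0+\delta\chi^2,\qquad J_0=\frac{(w+1)^2}{4\sigma_1^2}-\frac{(w-1)^2}{4\sigma_2^2}-1=\chi^2+\frac{Ra(1-w^2)}{q^2}.
\end{equation}
Let $\gamma=J-\max(\tau-t,0)$ and $L=\max(N,1)$. Define
\[
G_1=e(t)\frac{|q|}{|H|^2}\Phi,\qquad
\Phi=\begin{cases}(\gamma-L/4)^2/\gamma&\text{if }\gamma>L/4,\\ 0&\text{otherwise.}\end{cases}
\]
Here
\[
e(t)=\frac2{11}\int_{\max(x(t),1)}^{\sqrt8}\frac{(\xi-1)^2}{\xi(1+\xi^2)^{3/2}}\,\td\xi\qquad\text{for }t\leq\tau,
\]
and $e(t)=e(\tau)$ for $t\geq\tau$. The function $e$ is non-negative and non-decreasing, and
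\begin{equation}\label{budget}
e(\tau)=\frac2{11}\Big(\log\Big(1+\frac1{\sqrt2}\Big)-\frac{\sqrt2}{3}\Big)<0.0116<\frac1{81}\leq\frac{m}{6(m+5)} .
\end{equation}

\begin{lemma}\label{subh}
The function $G_1\geq0$ vanishes near $\{q=0\}\cap\mathcal D$ and is subharmonic in $H$.
\end{lemma}
\begin{proof}
At a point of $\mathcal D$ with $q=0$ we have $a+N>0$. If $a\neq0$, then $J\to-\infty$ on approach to this point. If $a=0$, then $J\leq|a|<1/4$ nearby. So $G_1$ extends by zero across $q=0$.

Use the holomorphic coordinate $1/H=z_1+iz_2$, and by symmetry take $z_2>0$. Then $G_1=ez_2\Phi$ and $J=-(z_1+Nz_1^2)/z_2^2$. With primes denoting $\gamma$-derivatives,
\[
\Delta_z(z_2\Phi)=\frac2{z_2}(J-N)\Phi'+z_2|\nabla_z J|^2\Phi''\geq\frac2{z_2}\big((J-N)\Phi'+2J^2\Phi''\big).
\]
For $\gamma>L/4$ we have $J\geq\gamma$, $N\leq L$, $0\leq\Phi'\leq1$ and $\Phi''=L^2/(8\gamma^3)$. So the last bracket is at least $\min(\gamma-L,0)+L^2/(4\gamma)\geq0$.
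\end{proof}

\begin{lemma}\label{far}
If $t<\tau$ and $1<x\leq\sqrt8$, then $R\rho\,\E+\T G_1\geq0$.
\end{lemma}
\begin{proof}
Put $\eta_*=(x-1)^2/(2x)$. Then $\eta_*<3/5$ and $4k^2(1-k^2)=(1+\eta_*)^{-2}$. For $t<\tau$ we have $L=1$ and $D\gamma=0$. So \eqref{Tflow} gives
\begin{equation}\label{edot}
\T G_1=\dot e\,|q|\Phi\geq0,\qquad \dot e=\frac2{11}\,\frac{\rho k}{\delta}\,\frac{\eta_*}{1+\eta_*}.
\end{equation}
We may therefore assume that $\E<0$.

\emph{The region $\E<0$.} By \eqref{amgm} and \eqref{disc}, $\eta<\eta_*$. Since $2k^2(1+\eta_*)=1/x$, we get $b-\eta=(1-\eta)(1-2k^2(1+\eta))>0$. By \eqref{below}, $w$ lies strictly between $\eta$ and $b$. Thus
\[
\eta<w<b<1,\qquad \sigma_1^2\leq\frac w2\leq\sigma_2^2,\qquad a\leq-R .
\]
Next, $(1-w)^2\geq4(1-b)(b-w)$, so $\E<0$ implies $1/y>1+2(1-b)$. As $k^2\geq1/9$ and $\eta<3/5$, we have $1-b>1/8$. Hence $1/y>5/4$.

\emph{An upper bound for $-\E$.} We have
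\[
\eta(2+\eta)(1+2b)\geq\eta(2+\eta)(1+2\eta)\geq9\eta^2,\qquad b\geq\frac{x^2-1}{x^2+1}\geq\eta_*,
\]
where the last step uses $x\leq3$. So \eqref{amgm} and \eqref{disc} give
\begin{equation}\label{upper}
-\E\leq\frac{(1-\eta)^2}{\eta_*+5\eta}\Big(1-\frac{(1+\eta)^2}{(1+\eta_*)^2}\Big)\leq\frac{2(1-\eta)^2(\eta_*-\eta)}{(1+\eta_*)(\eta_*+5\eta)} .
\end{equation}

\emph{A lower bound for $|q|\Phi$.} By \eqref{dots} and \eqref{Jsigma},
\[
\gamma=R(J_0-x^2)+\delta(\chi^2-x^2),\qquad \chi^2\geq J_0 .
\]
Let $u=(w+1)/(2\eta)$. Since $\eta<w<1$,
\[
u^2-1\geq\frac{(1-w)(1+3w)}{4w^2}\geq\frac{(1-w)^2}{2w}\geq\frac{(1-w)^2}{4\sigma_2^2}.
\]
The first term of $J_0$ equals $(1+x^2)u^2$, so $J_0\geq x^2u^2\geq x^2$. Lemma \ref{profile}(3) now gives $\gamma\geq(u^2-1)/3$. Since $2u=1/\eta+1/y$ and $\eta<3/5$,
\[
4(u^2-1)\geq\Big(\frac1\eta+\frac54\Big)^2-4\geq\frac{1+\eta}{\eta^2},
\qquad\text{so}\qquad
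1-\frac1{4\gamma}\geq\frac{1+\eta-3\eta^2}{1+\eta}>0 .
\]
On the other hand,
\[
1+\chi^2=\frac{(w-1)^2+4\sigma_2^2}{4\sigma_1^2\sigma_2^2}\geq\frac1{\sigma_1^2}=\frac{1+x^2}{\eta^2}.
\]
Hence $\gamma\geq\delta(\chi^2-x^2)\geq\delta(1-\eta^2)(1+\chi^2)$. Also $|q|(1+\chi^2)=|H|\sqrt{1+\chi^2}\geq R/(k\eta)$. As $\Phi=\gamma\big(1-\frac1{4\gamma}\big)^2$, we obtain
\begin{equation}\label{lower}
|q|\Phi\geq\frac{R\delta}{k\eta}\,\frac{1-\eta}{1+\eta}\,(1+\eta-3\eta^2)^2\geq\frac{R\delta}{k\eta}(1-\eta)^2(1+\eta-3\eta^2)^2 .
\end{equation}

\emph{Comparison.} By \eqref{edot}, \eqref{upper} and \eqref{lower}, it remains to check that
\[
\frac{r(1-r)}{1+5r}\leq\frac{(1+\eta-3\eta^2)^2}{11},\qquad\text{where } r=\frac\eta{\eta_*}\in(0,1).
\]
The left side is always less than $1/11$, since $11r^2-6r+1>0$. This settles the case $\eta\leq1/3$. For $1/3\leq\eta\leq3/5$ put $z=1-5\eta/3$. The left side is at most $(1-r)/6\leq z/6$. The inequality $1+\eta-3\eta^2\geq z+\frac12$ holds at both ends of this interval, and hence throughout by concavity. So the right side is at least $(z+\frac12)^2/11\geq2z/11\geq z/6$.
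\end{proof}

\begin{lemma}\label{top}
If $t>\tau$, then $\T(G_0+G_1)\geq0$.
\end{lemma}
\begin{proof}
Here $L=N$ and $\gamma=J=NJ_0$. By Lemma \ref{core} we may assume that $J_0>1/4$. From $DJ=-1$ and $DN=m+1$ we get
\[
D\Phi=-\Big(1-\frac1{16J_0^2}\Big)-\frac{m+1}2\Big(1-\frac1{4J_0}\Big)\geq-\frac{m+5}2\Big(1-\frac1{4J_0}\Big).
\]
By \eqref{Tflow}, \eqref{above} and \eqref{budget}, it is enough to prove that
\begin{equation}\label{goal}
\frac{N\E_*(w,\sigma_1)}{|q|}\geq\frac16\Big(1-\frac1{4J_0}\Big).
\end{equation}
Let $v=|\arg\sigma|$, $\mu=\cos v$ and $z=1/|\sigma|$, so that $|q|=2Nw\mu\sin v$. Using $1/z\geq2-z$ and then minimising over $z$,
\begin{align*}
\frac{\E_*}w&=\frac\mu z+z^2-(3\mu-2\mu^3)z+1-2\mu^2\\
&\geq1+2\mu-2\mu^2-(2\mu-\mu^3)^2=(1-\mu)^2\,\Pi(\mu),
\end{align*}
where $\Pi=1+4\mu+\mu^2-2\mu^3-\mu^4$.

If $v\geq\pi/4$, then $\Pi\geq4\mu$. The left side of \eqref{goal} is then at least $2(1-1/\sqrt2)^2>1/6$.

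If $v\leq\pi/4$, then $\Pi=3+(1-\mu)(\mu^3+3\mu^2+2\mu-2)\geq3$. The left side of \eqref{goal} is then at least
\[
\frac{3\mu^2}{2(1+\mu)^2}\tan^3v\geq\frac14\tan^3v .
\]
In this range \eqref{Jsigma} gives $J_0=\tan^2v+\frac{(w-1)^2}{4w}(\sec^2v-\csc^2v)\leq\tan^2v$. Finally, $J_0^{-3/2}\big(1-\frac1{4J_0}\big)$ is largest at $J_0=5/12$, where it is less than $3/2$. This proves \eqref{goal}.
\end{proof}

\subsection{Existence of the Killing vector}
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{slit}, $(t,H)$ maps $M$ into $\mathcal D$. Choose $x_+\leq\sqrt8$ by Lemma \ref{match} and normalise as in \eqref{norm}. By Lemma \ref{subh}, Proposition \ref{integral} applies to $G=G_0+G_1$. Lemmas \ref{core}, \ref{far} and \ref{top} show that $\T G\geq0$, and that
\[
\T G\geq\frac m8Ry(w-1)^2\qquad\text{for }t<\tau .
\]
By Lemma \ref{polelemma} and $G_1\geq0$, we have $\liminf_{l\to0}\oint_{\Gamma_l}G\,\td\nu\geq0$. Hence $\T G$ vanishes almost everywhere on $M$.

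It follows that $w=1$ on the non-empty open set $U=\{0<t<\tau\}$. There $\E=2k^2(y-1)^2(y+1)$, $\rho>0$ and $\T G_1\geq0$, so also $y=1$. Thus $\sigma=k(1\pm ix)$, that is,
\[
H=Q(x)(-x\pm i),\qquad x=x(t),\qquad\text{on } U.
\]
Consequently $|\nabla t|^2=t|H|^2>0$ and $\Delta\log t=-S$ are functions of $t$ on $U$. The level curves of $t$ in $U$ are therefore parallel, and each has constant geodesic curvature. So $g$ is locally of the form $\td r^2+f(r)^2\td\phi^2$ there, and it has a non-zero local Killing field.

By Nomizu's theorem \cite{Nomizu}, a local Killing field on a simply connected analytic Riemannian manifold extends globally. The compact isometry group of $g$ thus contains a circle. Since $\td X^\flat\not\equiv0$, the classification \cite[Theorem 1.1]{CDKL} shows that $(g,X)$ has the form \eqref{family}.
\end{proof}

\begin{remark}\label{limits}
The Hessian of $\E$ at $w=y=1$ is indefinite once $x>2+\sqrt3$, and such values of $x_+$ occur when $m$ is small. No correction supported away from this point, as $G_1$ is, can then restore the sign. For $\lambda<0$ there is a second obstacle. We have not excluded positive local minima of $|X|$, at which the conclusion of Proposition \ref{slit} would fail.
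\end{remark}

\section{Local rigidity for all $m\in(0,2)$}\label{sectionlocal}
Close to the model, the first obstacle in Remark \ref{limits} can be removed by multiplying $G_0$ by a function of $t$.

\begin{proof}[Proof of Theorem \ref{local}]
Scale $(g_0,X_0)$ so that $(m+1)c=1$. In the coordinates \eqref{family},
\[
t=\frac{B}{1+x^2},\qquad N=T(x),\qquad H=Q(x)(-x\pm i),
\]
where the sign depends on the orientation. By \eqref{Rdef} and \eqref{Tode}, every positive critical point of $T$ is a strict local minimum, so there is at most one. As $B$ changes sign at its first positive zero $x_+$, we get $x_+<x_*$. So $q$ vanishes only at $x=0$, where $H+N=1$, and $(t,H)$ maps $S^2$ into $\mathcal D$. At the poles $\re(1/H)=-1/(2R(x_+))$, so \eqref{poles} gives \eqref{norm}. Thus $w=y=1$ for $(g_0,X_0)$.

Now let $(g,X)$ be a nearby solution. It also maps $M$ into $\mathcal D$. By Lemma \ref{profile}(1), equation \eqref{xplus} has a nearby solution, and we normalise accordingly. Then $(w,y)$ is uniformly close to $(1,1)$ on the part of $M$ where $t<\tau$ and $x(t)\geq1$.

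Define a continuous function $\beta(t)>0$ by $\beta=1$ if $t\geq\tau$ or $x(t)\leq1$, and by $R\dot\beta=\rho\beta$ otherwise. We have $\re(\bar H\varphi)=R^2(w-1)\big(\eta-\frac{w+1}2\big)$. So for $x>1$, formula \eqref{below} gives
\[
\T(\beta G_0)=\beta R\Big(\frac m4y(w-1)^2+\rho\Big[\frac{3y-1}2(w-1)^2+2k^2(y-1)(y^2w^2-1)\Big]\Big).
\]
In the variables $W=w-1$ and $Y=y-1$, the square bracket equals $W^2+4k^2Y(Y+W)$ up to higher order terms. This quadratic form is positive definite, uniformly for $k^2$ in compact subsets of $(0,\frac12]$. Together with Lemma \ref{core}, this shows that $\T(\beta G_0)\geq0$ on $M$, with equality for $t<\tau$ only if $w=y=1$.

Proposition \ref{integral} and Lemma \ref{polelemma} now force $w=y=1$ on $\{0<t<\tau\}$. The proof ends as for Theorem \ref{main}.
\end{proof}

\end{document}
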